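\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Strong Cardinals in the Stable Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman, Gitman and M\"uller proved that the stable core $\la L[S],\in,S\ra$ can have a discrete proper class of measurable cardinals, and asked whether it can have a measurable limit of measurables. We show that it can have a proper class of strong cardinals, and can even satisfy the scheme ``$\Ord$ is Woodin''. Indeed, $V=L[S]$ holds in every mouse below the sharp for this scheme which satisfies $\ZFC$ and has a proper class of inaccessibles. We also show that if there is an inaccessible cardinal, then every real in a mouse below this sharp belongs to the stable core. Already in $\ZFC$, the stable core contains $0^{\P}$ whenever $0^{\P}$ exists.
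\end{abstract}

\maketitle

\section{Introduction}

The \emph{stable core} is an inner model, discovered by Friedman \cite{Fri12}, over which the whole universe is class generic. It is constructed from a record of the elementarity that holds between initial segments of $V$. We use the version of this record given by Friedman, Gitman and M\"uller \cite{FGM}. The \emph{stability predicate} $S$ is the class of triples $(n,\alpha,\beta)$ such that $1\leq n<\omega$, the cardinals $\alpha$ and $\beta$ are strong limits, $H_\alpha$ and $H_\beta$ satisfy $\Sigma_n$-collection, and $H_\alpha\prec_{\Sigma_n}H_\beta$. The stable core is the structure $\la L[S],\in,S\ra$.

There are two natural ways to measure this model. We can ask which large cardinals it can have, and we can ask which mice it must contain. On the first question, it is shown in \cite[Theorem 1.1]{FGM} that $L[\vec U]$ is its own stable core when $\vec U$ is a discrete sequence of measures. Whether a measurable limit of measurables is possible was left open \cite[Question 1]{FGM}. On the second question, let $m_1^\#$ be the sharp for a proper class of measurables, $m_2^\#$ the sharp for a proper class of measurable limits of measurables, and so on. Then $m_n^\#\in L[S]$ provided that $m_{n+1}^\#$ exists \cite[Theorem 1.5]{FGM}. These results build on work of Kennedy, Magidor and V\"a\"an\"anen \cite{KMV} and of Welch \cite{Wel} on $L[\mathrm{Card}]$. Henney-Turner and Welch \cite{HW} later found somewhat larger mice in the related model $L[\mathrm{Reg}]$. All of these mice carry only measures of order zero.

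The known upper bound is much higher. Friedman \cite{Fri22} showed that the stable core is definable over an iterate of \emph{Mighty Mouse}, which he describes as the least mouse with many strong cardinals of every finite order. We raise both lower bounds to this level of the large cardinal hierarchy.

Let $A$ be a class of ordinals. A cardinal $\kappa$ is \emph{$\eta$-$A$-strong} if there is an extender embedding $i\colon V\to M$ with critical point $\kappa$ such that
\[
i(\kappa)>\eta,\qquad V_\eta\subseteq M,\qquad i(A\cap\kappa)\cap\eta=A\cap\eta.
\]
It is \emph{$A$-strong} if this holds for all $\eta$. The scheme \emph{$\Ord$ is Woodin} says that there is an $A$-strong cardinal for every $A$ definable from parameters. It yields a proper class of strong cardinals, a proper class of cardinals that are strong with respect to the class of strong cardinals, and so on through all finite orders.

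Call a premouse $P$ \emph{timid} if there is no extender on its sequence, the top extender included, whose critical point $\kappa$ satisfies
\[
P|\kappa\models\ZFC+\text{``$\Ord$ is Woodin''}.
\]
If some mouse is not timid, we write $\mm$ for the least sound such mouse. Thus $\mm$ is the sharp for ``$\Ord$ is Woodin''. Throughout the article, $\sigma$ denotes an arbitrary fixed sentence provable from $\ZFC+{}$``$\Ord$ is Woodin''. We call $P$ \emph{$\sigma$-timid} if $P|\kappa\models\neg\sigma$ for every critical point $\kappa$ on its sequence. Every $\sigma$-timid premouse is timid.

Our first result identifies the stable core of a timid mouse.

\begin{thm}\label{th:self}
Let $N$ be a timid mouse, of set or class size, which satisfies $\ZFC$. Suppose that
\begin{itemize}
\item[(1)] $N$ is $\sigma$-timid, or
\item[(2)] $N$ satisfies that there is a proper class of inaccessible cardinals.
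\end{itemize}
Then $N\models V=L[S]$.
\end{thm}

The models of \cite[Theorem 1.1]{FGM}, in their fine-structural form, fall under (1) with $\sigma$ the sentence ``there is a strong cardinal''. From (2) we get a strong positive answer to \cite[Question 1]{FGM}.

\begin{cor}\label{cor:woodin}
Suppose that $\mm$ exists, as it does if some inner model has a Woodin cardinal. Then there is an inner model of $\ZFC+V=L[S]+{}$``$\Ord$ is Woodin''. In particular, the stable core can have a proper class of strong cardinals.
\end{cor}

Our second result applies to an arbitrary universe.

\begin{thm}\label{th:mice}
Let $M$ be a sound timid mouse projecting to $\omega$. Suppose that
\begin{itemize}
\item[(1)] $M$ is $\sigma$-timid, or
\item[(2)] there is an inaccessible cardinal.
\end{itemize}
Then $M\in L[S]$. Hence, if there is an inaccessible cardinal, every real of every timid mouse is in $L[S]$.
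\end{thm}

By (1), each of the following is in the stable core as soon as it exists: the mouse $m_n^\#$, the sharp for a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$, the sharp $0^{\P}$ for a strong cardinal, and the sharp for a proper class of strong cardinals.

The mouse $\mm$ is our rendering of Mighty Mouse. If the two are identified, then Theorem~\ref{th:mice} and Friedman's upper bound together say that, when $\mm$ and an inaccessible exist, the reals of $L[S]$ are exactly the reals of $\mm$. We have not verified that the two definitions agree literally, and none of our proofs depends on \cite{Fri22}.

The plan of comparing a mouse with the core model $K$ of $L[S]$ and contradicting a covering theorem comes from \cite[Section 4]{FGM}. The contradiction obtained there relies on the discreteness of the measure sequence. Our main new tool is a diagonal argument, given in Section~\ref{sec:diagonal}, which does not mention measures or extenders. It shows that $V$ cannot definably enumerate the subsets of $\lambda$ in $K$, coherently on a club of $\lambda$, by indices from $H_\lambda$. A mouse that iterates past $K$ along definable branches would provide such an enumeration. In Section~\ref{sec:branches} we use timidity to get definable branches, and in Sections~\ref{sec:mice} and~\ref{sec:self} we prove the two theorems.

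\section{Preliminaries}\label{sec:prelim}

Classes are definable in $V$ from parameters unless we say otherwise, and statements about them are schemes. For $n\geq1$, let $C_n$ be the class club of uncountable strong limit cardinals $\alpha$ with $H_\alpha\prec_{\Sigma_n}V$. The following facts appear in \cite{FGM}.

\begin{prop}\label{prop:clubs}
Let $n\geq 1$.
\begin{itemize}
\item[(1)] If $\alpha<\beta$ are in $C_n$, then $(n,\alpha,\beta)\in S$.
\item[(2)] The stable core defines $C_n$.
\item[(3)] A class club $D$ which is $\Sigma_n$-definable from $p$ contains every $\alpha\in C_n$ with $p\in H_\alpha$.
\end{itemize}
\end{prop}

\begin{proof}
For (1) we need $\Sigma_n$-collection in $H_\alpha$ for $\alpha\in C_n$. If $\varphi$ is $\Sigma_n$ and $H_\alpha\models\forall x\in a\,\exists y\,\varphi$, then $V$ has a set $z$ with $\forall x\in a\,\exists y\in z\,\varphi$. This property of $z$ is $\Sigma_n$ in $V$, so there is such a $z$ in $H_\alpha$.

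For (2), $C_1$ consists of the $\alpha>\omega$ with $(1,\alpha,\beta)\in S$ for some $\beta$, by L\'evy absoluteness. Next, $\alpha\in C_{n+1}$ if and only if $(n+1,\alpha,\beta)\in S$ for unboundedly many $\beta\in C_n$. The forward direction follows from (1). The backward direction holds because a $\Sigma_{n+1}$-statement has the same truth value in $V$ as in $H_\beta$ for all sufficiently large $\beta\in C_n$.

For (3), elementarity shows that $D\cap\alpha$ is unbounded in $\alpha$.
\end{proof}

We use the premice of Mitchell and Steel \cite{MiS,St10}. The initial segment of $P$ of height $\xi$ is $P|\xi$, and $P\|\xi$ is $P|\xi$ without its top extender. As usual, $\nu(E)$ is the natural length of the extender $E$. All iteration trees are normal and maximal, and a \emph{drop} is a drop in model or degree. An iteration map between premice of type III is tacitly extended, by the Shift Lemma, to the ultrapowers by the top extenders. It then acts on the unsquashed structures, and every element of a limit model has a preimage in an earlier model on its branch.

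A \emph{mouse} is a premouse that is iterable for trees of all set lengths. An \emph{$\omega$-mouse} is a sound mouse projecting to $\omega$. A \emph{weasel} is a premouse of height $\Ord$, and it is a mouse if all its proper initial segments are. Of any two $\omega$-mice, one is an initial segment of the other. Every real of a mouse is definable over an initial segment that is an $\omega$-mouse.

Timidity and $\sigma$-timidity pass to initial segments and, by elementarity, to iterates. If a mouse is not timid, then $\mm$ is the collapse of the parameter-free $\Sigma_1$-hull of its first non-timid level. So $\mm$ is an active $\omega$-mouse whose proper initial segments are timid, and every timid $\omega$-mouse is a proper initial segment of $\mm$.

Iterability at this level is absolute. This is well known, but we include the argument since $V$ may have Woodin cardinals. Call a set premouse $P$ \emph{suitable} if $P\|\xi$ is timid whenever $\xi$ indexes an extender of $P$, and $P$ is either sound and projects to $\omega$, or is a passive model of $\ZFC^-$ with a largest cardinal. The examples we need are $\mm$, the timid $\omega$-mice, and $N|\nu$ for a timid weasel $N$ and a successor cardinal $\nu$ of $N$.

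\begin{prop}\label{prop:absolute}
Let $P$ be suitable.
\begin{itemize}
\item[(1)] A tree of limit length on $P$ has at most one cofinal well-founded branch.
\item[(2)] If $P$ is a mouse, then it is a mouse in every transitive model of $\ZFC$ containing it.
\item[(3)] Let $W$ be an inner model of $\ZFC$ containing $P$. Suppose that in $W$ every countable premouse elementarily embeddable into $P$ is iterable for countable trees, as happens if $P$ is a mouse in $W$. Then $P$ is a mouse.
\end{itemize}
\end{prop}

\begin{proof}
Let $\cT$ be a tree of limit length on $P$, with common part model $R$ of height $\delta$. Then $R$ is timid. Call a cofinal branch \emph{good} if it drops finitely often and its model is either well-founded or well-founded through $\delta+\omega^2$.

Suppose that $b\neq c$ are good, with models $M_b$ and $M_c$. We use the uniqueness theorem of Martin and Steel (\cite{MaS}, see \cite[Theorem 6.10]{St10}): if $\delta$ and $A\subseteq\delta$ lie in the well-founded parts of $M_b$ and $M_c$, then some $\kappa<\delta$ is $A$-strong in $R$. The $\kappa$ given by the proof is a critical point on the sequence of $R$. If both models are well-founded through $\delta+\omega^2$, the theorem applies to every $A$ definable from the satisfaction relation of $R$. Then $R\models\ZFC+{}$``$\Ord$ is Woodin'', and $R|\kappa\prec R$ for some critical point $\kappa$, contrary to timidity. So we may assume that $M_b$ is a level of $L[R]$ of height less than $\delta+\omega^2$, and is an initial segment of $M_c$. Such a level is not a model of $\ZFC^-$ with a largest cardinal, so $b$ drops and $M_b$ is unsound. Hence $M_b=M_c$ and both branches drop, which is ruled out by \cite[Theorem 6.12]{St10}. So there is at most one good branch, and (1) follows.

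For countable $\cT$, the existence of a good branch is $\Sigma^1_1$ in a code for $\cT$. By uniqueness and homogeneity, a good branch added by collapsing $\cT$ is already in the ground model. So the existence of a good branch is absolute between transitive models of a large finite fragment of $\ZFC$. Now $P$ fails to be a mouse exactly when some tree on $P$ has limit length and no good branch, or leads to an ill-founded model in one more step, by an ultrapower or a good branch. This is upward absolute, which proves (2).

For (3), suppose $P$ is not a mouse. Then there are a countable transitive model $H$ of our fragment, a premouse $\bar P\in H$ which is not a mouse in $H$, and an elementary $\pi\colon\bar P\to P$. The tree of attempts to build such $H$, $\bar P$ and $\pi$, together with an order-preserving map of the ordinals of $H$ into $\omega_1^V$, belongs to $W$. So it has a branch in $W$. By upward absoluteness from $H$, this branch contradicts the hypothesis.
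\end{proof}

If an inner model has a Woodin cardinal, then the background construction of \cite[Sections 11 and 12]{MiS} in that model reaches a countably iterable version of $\mm$. By Proposition~\ref{prop:absolute}(3), $\mm$ then exists.

We need two further results from the literature.

\begin{thm}[Jensen and Steel {\cite[Theorem 1.1]{JS}}]\label{th:JS}
If there is no inner model with a Woodin cardinal, then there is a definable weasel $K$ which is a mouse and satisfies $(\lambda^+)^K=\lambda^+$ for every singular cardinal $\lambda$.
\end{thm}

\begin{thm}[Schlutzenberg {\cite[Theorem 1.1]{Sch}}]\label{th:Sch}
If a mouse $N$ satisfies the power set axiom, then its extender sequence is definable over $\la N,\in\ra$ from the parameter $N|\omega_1^N$.
\end{thm}

We take ``$\mm\notin L[S]$'' to include the case that $\mm$ does not exist.

\begin{cor}\label{cor:K}
Suppose $\mm\notin L[S]$. Then $K=K^{L[S]}$ exists, is timid, and is a mouse in $V$. If $\lambda$ is a singular cardinal of $L[S]$, then $\cP(\lambda)\cap K$ has size greater than $\lambda$ in $L[S]$.
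\end{cor}

\begin{proof}
By Proposition~\ref{prop:absolute}(3), $L[S]$ satisfies that $\mm$ does not exist. So it has no inner model with a Woodin cardinal, and all its mice are timid. Apply Theorem~\ref{th:JS} in $L[S]$, and then apply Proposition~\ref{prop:absolute}(3) to $K|\nu$ for each successor cardinal $\nu$ of $K$.
\end{proof}

\section{Diagonalizing with the stability predicate}\label{sec:diagonal}

Let $N$ be an inner model with a well-order $<_N$. A \emph{presentation} of $\la N,<_N\ra$ consists of a class club $D$ of uncountable cardinals, a class $I$, a class relation $\lhd$ on $I$, and a uniformly definable family $\la X_a\mid a\in I\ra$ of classes of ordinals, such that for every $\lambda\in D$:
\begin{itemize}
\item[(P1)] $\cP(\lambda)\cap N=\{X_a\cap\lambda\mid a\in I\cap H_\lambda\}$;
\item[(P2)] for $a,a'\in I\cap H_\lambda$, we have $a\lhd a'$ if and only if $X_a\cap\lambda<_N X_{a'}\cap\lambda$.
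\end{itemize}

A presentation shows that $\cP(\lambda)\cap N$ has size $\lambda$ in $V$ for strong limit $\lambda\in D$. We now prove that the stable core notices this, although it may have no access to the presentation. The recursion below is patterned on Jensen's construction of a $\diamondsuit$-sequence \cite{Jen}. What makes it work is that $S$ has a fixed complexity and yet records $\Sigma_k$-elementarity for all $k$. A single recursion can therefore diagonalize against all slices of $S$, including those that preserve the definition of the recursion.

\begin{thm}\label{th:diagonal}
Suppose that $N$ and $<_N$ are definable in the stable core and have a presentation in $V$. Then there is a singular cardinal $\lambda$ of $L[S]$ such that $\cP(\lambda)\cap N$ has size $\lambda$ in $L[S]$.
\end{thm}

\begin{proof}
Choose $m$, a cardinal $\theta$ and $p\in H_\theta$ such that $S$, $D$, $I$, $\lhd$ and the relation ``$\zeta\in X_a$'' are $\Sigma_m$-definable from $p$. Let $C=C_m\setminus(\theta+1)$. By Proposition~\ref{prop:clubs}, $C\subseteq D$ and $C$ is definable in the stable core.

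Working in the stable core, we define $Y_\beta\subseteq\beta$ by recursion on $\beta\in C$. For $k<\omega$ and $\alpha<\beta$, let
\[
G(k,\alpha,\beta)=\bigcup\{Y_\xi\mid \xi\in C\cap\beta\text{ and }(k,\alpha,\xi)\in S\}.
\]
Say that a member of $\cP(\beta)\cap N$ is \emph{new at $\beta$} if it differs from $G(k,\alpha,\beta)$ for all $k<\omega$ and $\alpha<\beta$. Let $Y_\beta$ be the $<_N$-least set that is new at $\beta$. If there is none, let $Y_\beta=\emptyset$.

We now return to $V$.

\begin{claim}
There is a formula $\varphi$ such that for all $\beta\in C$ and $a\in H_\beta$, we have $H_\beta\models\varphi(a,p,\theta)$ if and only if $a\in I$ and $X_a\cap\beta$ is the $<_N$-least set that is new at $\beta$.
\end{claim}

\begin{proof}
By (P1) and (P2), the condition on $a$ is equivalent to the following.
\begin{itemize}
\item[$(\dagger)$] We have $a\in I$, the set $X_a\cap\beta$ differs from every $G(k,\alpha,\beta)$, and for each $a'\in I\cap H_\beta$ with $a'\lhd a$, the set $X_{a'}\cap\beta$ equals some $G(k,\alpha,\beta)$.
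\end{itemize}
This is a first-order statement about $H_\beta$ expanded by the restrictions of $S$, $I$, $\lhd$, ``$\zeta\in X_a$'', $C$ and ``$\zeta\in Y_\xi$''. Note that $k$ is a quantified variable in it. So it suffices to define these six restrictions over $H_\beta$ from $p$ and $\theta$, uniformly in $\beta\in C$.

The first four are given by their $\Sigma_m$-definitions, since $H_\beta\prec_{\Sigma_m}V$. The set $C\cap\beta$ consists of the strong limit cardinals $\xi\in(\theta,\beta)$ with $H_\xi\prec_{\Sigma_m}H_\beta$, and this is first-order over $H_\beta$ because $m$ is fixed.

For the last one, observe that $(\dagger)$ restates the recursion without reference to $N$. For $\xi\in C\cap\beta$, it computes $Y_\xi$ in an absolute way from $H_\xi$, the restrictions to $H_\xi$ of the first five classes, and $\la Y_\eta\mid\eta\in C\cap\xi\ra$. All of these are elements of $H_\beta$, since $|H_\xi|=\xi$. So $\zeta\in Y_\xi$ if and only if $H_\beta$ contains a function on $C\cap(\xi+1)$ which obeys the restated recursion and whose value at $\xi$ contains $\zeta$.
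\end{proof}

Fix $n\geq m$ such that $\varphi$ is logically equivalent to a $\Sigma_n$-formula. Let $\lambda$ be the supremum of the first $\omega$ elements of $C_n$ above $\theta$. Then $\lambda\in C_n$, and $\lambda$ is a singular cardinal of $L[S]$ by Proposition~\ref{prop:clubs}(2).

Suppose that some set is new at $\lambda$. By (P1) there is $a\in I\cap H_\lambda$ with $Y_\lambda=X_a\cap\lambda$, and then $H_\lambda\models\varphi(a,p,\theta)$. Choose $\alpha\in C_n\cap(\theta,\lambda)$ with $a\in H_\alpha$, so that $H_\alpha\models\varphi(a,p,\theta)$. Let
\[
B=\{\xi\in C\cap\lambda\mid(n,\alpha,\xi)\in S\}.
\]
For $\xi\in B$ we have $H_\alpha\prec_{\Sigma_n}H_\xi$, so $H_\xi\models\varphi(a,p,\theta)$, and so $Y_\xi=X_a\cap\xi$ by the Claim. By Proposition~\ref{prop:clubs}(1), $B$ includes $C_n\cap(\alpha,\lambda)$ and is thus unbounded in $\lambda$. Therefore
\[
G(n,\alpha,\lambda)=\bigcup_{\xi\in B}(X_a\cap\xi)=X_a\cap\lambda=Y_\lambda,
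\]
although $Y_\lambda$ is new at $\lambda$. This is a contradiction.

So no set is new at $\lambda$. The map $(k,\alpha)\mapsto G(k,\alpha,\lambda)$ on $\omega\times\lambda$ belongs to $L[S]$, and its range includes $\cP(\lambda)\cap N$.
\end{proof}

\section{Definable branches through long coiterations}\label{sec:branches}

In this section $M$ and $N$ are timid mice, each of them an $\omega$-mouse or a weasel. Let $(\cT,\cU)$ be their coiteration by least disagreement. The tree $\cT$ has models $M_\alpha$ and maps $i_{\alpha\beta}$, and $\cU$ has models $N_\alpha$ and maps $j_{\alpha\beta}$. The trees are padded: if a side uses no extender at stage $\alpha$, then $\alpha$ is the tree predecessor of $\alpha+1$ and the model is repeated. Let $\ell_\alpha$ be the index of the disagreement at stage $\alpha$. The coiteration is a class by Proposition~\ref{prop:absolute}(1). We recall the following from \cite[Section 3]{St10}, in particular from the proof of the Comparison Lemma.
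\begin{itemize}
\item[(C1)] If the coiteration stops, then on one side the main branch does not drop and the last model is an initial segment of the last model on the other side.
\item[(C2)] No extender used in $\cT$ is compatible with one used in $\cU$.
\item[(C3)] If $E$ is applied to the model at stage $\gamma$, or to an initial segment of it, then $\crit(E)<\ell_\gamma$. After $E$ is used on a branch, the later maps on that branch are the identity on $\nu(E)$.
\end{itemize}

For the rest of the section, suppose that the coiteration has length $\Ord$. The $\ell_\alpha$ are strictly increasing, and there is a weasel $Q$, the \emph{common part}, with
\[
Q\|\ell_\alpha=M_\alpha\|\ell_\alpha=N_\alpha\|\ell_\alpha
\]
for all $\alpha$. If $E$ is used at stage $\alpha$, then $\ell_\alpha=(\nu(E)^+)^Q$. Call $\lambda$ a \emph{closure point} if it is a $\beth$-fixed point closed under $\alpha\mapsto\ell_\alpha$. For such $\lambda$ we have $\ell_\lambda>\lambda$, and hence
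\begin{equation}\label{eq:subsets}
\cP(\lambda)\cap Q\subseteq M_\lambda\cap N_\lambda.
\end{equation}
Moreover, $\nu(E)\geq\lambda$ for every $E$ used at a stage $\geq\lambda$.

In $\ZFC$, a class tree of height $\Ord$ need not have a class branch of length $\Ord$. The next proposition, a definable form of the Martin--Steel uniqueness argument, gives a sufficient condition. Call $Q$ \emph{narrow} if there is $A\subseteq\Ord$, definable over $Q$, such that no critical point on the sequence of $Q$ is $A$-strong in $Q$.

\begin{prop}\label{prop:branch}
If $Q$ is narrow, then $\cT$ and $\cU$ have cofinal branches that are classes.
\end{prop}

\begin{proof}
By symmetry it suffices to treat $\cT$. Let $A$ witness narrowness. Say that an extender $E$ used in $\cT$, with critical point $\kappa$, \emph{respects} $A$ if
\[
i_E(A\cap\kappa)\cap\nu(E)=A\cap\nu(E).
\]
Let $T_\alpha$ be the class of $\xi\geq_\cT\alpha$ such that every extender used on the branch from $\alpha$ to $\xi$ respects $A$.

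First we show that each closure point $\lambda$ lies in $T_\alpha$ for some $\alpha<\lambda$. By \eqref{eq:subsets}, there is $\alpha<_\cT\lambda$, past all drops on the branch to $\lambda$, such that $A\cap\lambda=i_{\alpha\lambda}(\bar A)$ for some $\bar A$. Suppose $E$ is used on this branch to pass from $\gamma\geq\alpha$ to $\zeta+1$, and let $\kappa=\crit(E)$. The map $i_{\gamma\lambda}$ is the identity on $\kappa$, so $i_{\alpha\gamma}(\bar A)$ agrees with $A$ below $\kappa$. The map $i_{\zeta+1,\lambda}$ is the identity on $\nu(E)$, so $i_{\alpha,\zeta+1}(\bar A)$ agrees with $A$ below $\nu(E)$. Thus $E$ respects $A$.

It follows that some $T_\alpha$ is a proper class. Otherwise a closure point that is closed under $\alpha\mapsto\sup T_\alpha$ would be a counterexample. Fix such an $\alpha$.

For a critical point $\kappa$ on the sequence of $Q$, let $f(\kappa)$ be the least $\eta$ such that $\kappa$ is not $\eta$-$A$-strong in $Q$. Let $F$ be the club of closure points above $\alpha$ that are closed under $f$. Suppose that $\mu\in F$, and that $E$ is used in $\cT$ with $\kappa=\crit(E)<\mu\leq\nu(E)$. By the initial segment condition, $\kappa$ is a critical point on the sequence of $Q$, and $E{\upharpoonright}\eta\in Q$ for all $\eta<\mu$. By coherence, the ultrapower by $E$ contains $Q|\mu$, whose universe is $V_\mu^Q$. If $E$ respected $A$, its restrictions would therefore witness in $Q$ that $\kappa$ is $\eta$-$A$-strong for all $\eta<\mu$. Since $f(\kappa)<\mu$, we conclude that $E$ does not respect $A$.

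Now let $\mu\in F$ and $\xi\in T_\alpha$ with $\mu<\xi$. We claim that $\mu<_\cT\xi$. Branches are closed, so the least node above $\mu$ on the branch to $\xi$ has the form $\zeta+1$ with $\zeta\geq\mu$. Its predecessor $\gamma$ is at most $\mu$. If $\gamma<\mu$, then an extender $E$ is used at stage $\zeta$, and
\[
\crit(E)<\ell_\gamma<\mu\leq\nu(E).
\]
So $E$ does not respect $A$, contradicting $\xi\in T_\alpha$. Hence $\gamma=\mu$, as claimed.

Since $T_\alpha$ is unbounded, $F$ is linearly ordered by $<_\cT$. Its downward closure is the desired branch.
\end{proof}

A cofinal class branch $b$ of $\cT$ drops only finitely often. Say that $b$ \emph{overflows} if there are $\alpha\in b$ past the last drop and an ordinal $\xi\in M_\alpha$ whose \emph{thread} $\la i_{\alpha\beta}(\xi)\mid\beta\in b\setminus\alpha\ra$ is unbounded in $\Ord$. We use the same terms for $\cU$. The following analysis is familiar from core model theory \cite{St96}. We give a proof that avoids Fodor's lemma for classes.

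\begin{prop}\label{prop:overflow}
Let $b$ be a cofinal class branch of $\cT$.
\begin{itemize}
\item[(1)] If $b$ does not overflow, then $M$ is a weasel, $b$ does not drop, and the direct limit along $b$ gives an elementary embedding $i\colon M\to Q$.
\item[(2)] If $b$ overflows, then there is a class club $D_b\subseteq b$ of closure points such that for all $\lambda<\lambda'$ in $D_b$,
\[
\crit(i_{\lambda\lambda'})=\lambda,\qquad i_{\lambda\lambda'}(\lambda)=\lambda',\qquad \cP(\lambda)\cap M_\lambda=\cP(\lambda)\cap Q.
\]
In particular, the elements of $D_b$ are regular in $Q$.
\item[(3)] If $b$ overflows, then no cofinal class branch of $\cU$ does.
\end{itemize}
The same holds with the two sides exchanged.
\end{prop}

\begin{proof}
For (1), suppose that the models along $b$ are eventually sets. Their heights are unbounded, so the critical points used along $b$ are unbounded. Let $\alpha\in b$ be past the last drop, and let $k$ be the degree from there on. A critical point used on $b$ at $\beta\geq\alpha$ is below $\rho_k(M_\beta)=\sup i_{\alpha\beta}[\rho_k(M_\alpha)]$. By replacement, some $\xi<\rho_k(M_\alpha)$ has an unbounded thread, a contradiction. So $M$ is a weasel and $b$ does not drop. Each thread is eventually below all later critical points, so the direct limit is $Q$. The limit map is cofinal and $\Sigma_1$-elementary between models of $\ZFC$, and so it is elementary in the language of premice.

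For (2), there is a least unbounded thread $\la\kappa_\beta\mid\beta\in b\setminus\alpha\ra$, since an infinite descending sequence of threads would be present in a single model. Every smaller thread is eventually constant. Let $D_b$ be the club of closure points $\lambda>\alpha$ such that
\begin{itemize}
\item $\lambda$ is a limit point of $b$;
\item the $\kappa_\beta$ with $\beta<\lambda$ form an unbounded subset of $\lambda$;
\item for $\beta\in b\cap[\alpha,\lambda)$, the thread of each $\xi<\kappa_\beta$ is constant from some stage below $\lambda$ on.
\end{itemize}
For $\lambda\in D_b$, every ordinal below $\kappa_\lambda$ is the final value of a thread as in the last clause. It is therefore below $\lambda$ and is not moved again. Thus $\kappa_\lambda=\lambda$, which gives the first two equations. If $x\in\cP(\lambda)\cap M_\lambda$, then $x=i_{\lambda\lambda'}(x)\cap\lambda$ belongs to $M_{\lambda'}|\lambda'=Q|\lambda'$. Together with \eqref{eq:subsets}, this gives the third.

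For $\alpha\in D_b$ and $x\in\cP(\alpha)\cap Q$, define
\begin{equation}\label{eq:Z}
Z^b_{\alpha,x}=\bigcup\{i_{\alpha\lambda}(x)\mid\lambda\in D_b\setminus\alpha\}.
\end{equation}
Then $Z^b_{\alpha,x}\cap\lambda=i_{\alpha\lambda}(x)$ for all $\lambda\in D_b\setminus\alpha$.

For (3), suppose that a branch $c$ of $\cU$ also overflows. Choose a limit point $\lambda$ of $D_b\cap D_c$ such that whenever $\alpha\in D_b\cap D_c\cap\lambda$ and $Z^b_{\alpha,x}\neq Z^c_{\alpha,y}$, these classes differ below $\lambda$. Let $\lambda'>\lambda$ be in $D_b\cap D_c$. Every $z\in\cP(\lambda)\cap Q$ can be written as $i_{\alpha\lambda}(x)=j_{\alpha\lambda}(y)$ with $\alpha\in D_b\cap D_c\cap\lambda$. Then $Z^b_{\alpha,x}=Z^c_{\alpha,y}$, and so $i_{\lambda\lambda'}(z)=j_{\lambda\lambda'}(z)$. Hence the first extenders used along $b$ and along $c$ after $\lambda$ are compatible, contrary to (C2).
\end{proof}

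The two alternatives in each of our main theorems correspond to two ways of verifying narrowness.

\begin{prop}\label{prop:narrow}$\,$
\begin{itemize}
\item[(1)] If $M$ is $\sigma$-timid, then $Q$ is narrow.
\item[(2)] Let $\Omega$ be inaccessible. Suppose that the coiteration is formed in $V_\Omega$ and has length $\Omega$, and that $\cT$ has a cofinal branch in $V$. Suppose also that $M$ is an $\omega$-mouse, or is a weasel of $V_\Omega$ in which $\Ord$ is not Woodin. Then $Q$ is narrow in the sense of $V_\Omega$.
\end{itemize}
\end{prop}

\begin{proof}
For (1), note that $Q$ is $\sigma$-timid because all the $M_\alpha$ are. If $Q\models\neg\sigma$, then one of the finitely many instances of ``$\Ord$ is Woodin'' used to prove $\sigma$ fails in $Q$, and we are done. If $Q\models\sigma$, reflection gives a club $A$, definable over $Q$, such that $Q|\eta\models\sigma$ for all $\eta\in A$. An $A$-strong cardinal $\kappa$ is a limit point of $A$, since otherwise the witnessing embeddings would fix $A\cap\kappa$. So $Q|\kappa\models\sigma$, and $\kappa$ is not a critical point on the sequence of $Q$.

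For (2), it suffices to show that $\Ord$ is not Woodin in $Q$. Let $b$ be the branch. The structure $\la V_\Omega,\in,b\ra$ satisfies $\ZFC$ in the expanded language, so the proof of Proposition~\ref{prop:overflow} applies to $b$. If $b$ does not overflow, then $M$ is a weasel elementarily equivalent to $Q$, and we are done. If $b$ overflows, then $\la Q|\lambda\mid\lambda\in D_b\ra$ is an elementary chain with union $Q$. Each $\lambda\in D_b$ is the critical point of an extender of some $M_\zeta$ with $M_\zeta|\lambda=Q|\lambda$. Since $M_\zeta$ is timid, $\Ord$ is not Woodin in $Q|\lambda$, and hence not in $Q$.
\end{proof}

\section{Mice in the stable core}\label{sec:mice}

We now show that no timid mouse iterates past the core model of $L[S]$ along definable branches.

\begin{thm}\label{th:universal}
Suppose that $\mm\notin L[S]$, and let $K=K^{L[S]}$. Let $M$ be a timid mouse which is an $\omega$-mouse or a weasel. Suppose that the coiteration $(\cT,\cU)$ of $M$ with $K$ has length $\Ord$, and that $b$ and $c$ are cofinal class branches of $\cT$ and $\cU$. Then $b$ does not overflow.
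\end{thm}

\begin{proof}
Suppose that $b$ overflows. We construct a presentation of $K$ with its order of construction $<_K$. By Theorem~\ref{th:diagonal}, this contradicts Corollary~\ref{cor:K}.

By Proposition~\ref{prop:overflow}, $c$ does not overflow, so it does not drop and gives an elementary $j\colon K\to Q$. An \emph{index} is a pair $a=(\alpha,x)$ with $\alpha\in D_b$ and $x\in\cP(\alpha)\cap Q$. For an index $a$, let $Z_a=Z^b_{\alpha,x}$ be as in \eqref{eq:Z}, and let
\[
X_a=\{\zeta\mid j(\zeta)\in Z_a\}.
\]
Let $I$ be the class of indices $a$ such that for every ordinal $\xi$,
\begin{equation}\label{eq:I}
X_a\cap\xi\in K\quad\text{and}\quad j(X_a\cap\xi)=Z_a\cap j(\xi).
\end{equation}
For $a=(\alpha,x)$ and $a'=(\alpha',x')$ in $I$, put $a\lhd a'$ if $Z_a\cap\beta<_Q Z_{a'}\cap\beta$, where $\beta\in D_b$ and $\beta\geq\alpha,\alpha'$. The choice of $\beta$ does not matter, because $<_Q$ agrees with the order of $M_\beta$ on $\cP(\beta)\cap Q$, and the maps $i_{\beta\beta'}$ preserve the order of construction.

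There is a class club $D$ of limit points $\lambda$ of $D_b$ such that
\begin{itemize}
\item[(a)] $\lambda\in c$ and $j[\lambda]\subseteq\lambda$;
\item[(b)] all critical points used along $c$ from $\lambda$ on are at least $\lambda$;
\item[(c)] if $a\in H_\lambda$ is an index not in $I$, then \eqref{eq:I} fails for some $\xi<\lambda$.
\end{itemize}
For (b) we use that critical points increase along $c$. Fix $\lambda\in D$, and let $\pi=j_{0\lambda}\colon K\to N_\lambda$. By (a) and (b), $\pi$ and $j$ agree on ordinals below $\lambda$ and on bounded subsets of $\lambda$. We need three observations.

First, $\lambda$ is regular in $K$. Suppose instead that $y\in K$ is cofinal in $\lambda$ with order type $\mu<\lambda$. Then $j(y)\cap\lambda\in Q$ is cofinal in $\lambda$ with order type at most $j(\mu)<\lambda$. But $\lambda$ is regular in $Q$.

Second, every element of $N_\lambda$ has the form
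\begin{equation}\label{eq:rep}
\pi(g)(\tau),\quad\text{where $g\in K$ is a function on some $\mu<\lambda$ and $\tau<\pi(\mu)$.}
\end{equation}
Indeed, $N_\lambda$ is generated by the range of $\pi$ together with the generators of the extenders used on the branch to $\lambda$. These generators lie below $\lambda$. We code finitely many of them by one ordinal $\tau<\lambda$ and restrict $g$ to $\mu=\tau+1$.

Third, $\pi(\lambda)=\lambda$. An ordinal below $\pi(\lambda)$ has the form \eqref{eq:rep} with $g\colon\mu\to\lambda$. By regularity the range of $g$ is contained in some $\eta<\lambda$, so the ordinal is below $\pi(\eta)<\lambda$. Using (b), we now get
\begin{equation}\label{eq:pi}
\pi(Y)=j(Y)\cap\lambda\quad\text{for all }Y\in\cP(\lambda)\cap K.
\end{equation}

We verify (P1). Let $Y\in\cP(\lambda)\cap K$. Then $j(Y)\cap\lambda$ is in $Q$ and hence in $M_\lambda$. As $\lambda$ is a limit point of $D_b$, there is an index $a\in H_\lambda$ with $j(Y)\cap\lambda=Z_a\cap\lambda$. By (a), $X_a\cap\lambda=Y$ and \eqref{eq:I} holds for all $\xi<\lambda$. By (c), $a\in I$.

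Conversely, let $a\in I\cap H_\lambda$. Then $Z_a\cap\lambda$ is in $Q$ and hence in $N_\lambda$. Write it as $\pi(g)(\tau)$ according to \eqref{eq:rep}, with $g\colon\mu\to\cP(\lambda)$. For $\xi<\lambda$, condition \eqref{eq:I} gives
\[
\pi(X_a\cap\xi)=\pi(g)(\tau)\cap\pi(\xi).
\]
By elementarity there is $u_\xi<\mu$ with $X_a\cap\xi=g(u_\xi)\cap\xi$. Since $\lambda$ is regular in $K$, there is $\xi_0<\lambda$ such that any two distinct values of $g$ differ below $\xi_0$. Then $g(u_\xi)=g(u_{\xi_0})$ whenever $\xi_0\leq\xi<\lambda$. So $X_a\cap\lambda=g(u_{\xi_0})\in K$.

We verify (P2). For $a\in I\cap H_\lambda$, \eqref{eq:I} and \eqref{eq:pi} give $\pi(X_a\cap\lambda)=Z_a\cap\lambda$. The map $\pi$ preserves the order of construction, and the order of $N_\lambda$ agrees with $<_Q$ on $\cP(\lambda)\cap Q$. So $X_a\cap\lambda<_K X_{a'}\cap\lambda$ if and only if $Z_a\cap\lambda<_Q Z_{a'}\cap\lambda$, that is, if and only if $a\lhd a'$.
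\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mice}]
In case (1) we work in $V$. In case (2) we fix an inaccessible $\Omega$ and work in $V_\Omega$. This suffices because the stable core of $V_\Omega$ is $L_\Omega[S]\subseteq L[S]$.

If $\mm\in L[S]$, then its initial segment $M$ is in $L[S]$. So assume that $\mm\notin L[S]$, and coiterate $M$ with $K=K^{L[S]}$.

Suppose that the coiteration does not stop. Then $Q$ is narrow by Proposition~\ref{prop:narrow}. In case (2), the branch required there exists because $M$ is iterable in the full universe. Proposition~\ref{prop:branch} now gives definable cofinal branches $b$ and $c$. Since $M$ is a set, $b$ overflows by Proposition~\ref{prop:overflow}(1). This contradicts Theorem~\ref{th:universal}.

So the coiteration stops, say at stage $\theta$. A weasel is not an initial segment of a set. Hence, by (C1), the main branch on the $M$-side does not drop and $M_\theta$ is an initial segment of $N_\theta$. As $M$ projects to $\omega$, applying any extender to it causes a drop, so $M_\theta=M$. The model $N_\theta$ is either a weasel or unsound, so $M$ is a proper initial segment of it. Thus $M$ is an initial segment of $N_\theta|\omega_1^{N_\theta}$, and hence of $K$. In particular, $M\in L[S]$.
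\end{proof}

\section{Mice that are their own stable core}\label{sec:self}

When $V$ itself is a mouse, the comparison embeds $V$ and $K^{L[S]}$ into a common weasel. We then recover $V$ from a class of fixed points known to the stable core. This use of fixed points goes back to Kunen \cite{Kun} and also appears in \cite{KMV,FGM}.

\begin{thm}\label{th:recover}
Suppose that $V$ is the universe of a timid weasel $M$ which is a mouse. Then $\mm$ does not exist. If the coiteration of $M$ with $K=K^{L[S]}$ either stops or has a narrow common part, then $V=L[S]$.
\end{thm}

\begin{proof}
If $\mm$ existed, its $\Sigma_1$-theory would be definable over a timid $\omega$-mouse, and so would be an element of $\mm$. This is impossible.

We first find a weasel $Q$ and non-dropping iteration maps
\[
i\colon M\to Q\quad\text{and}\quad j\colon K\to Q,
\]
both of them classes. If the coiteration stops, they are given by (C1). Otherwise, Proposition~\ref{prop:branch} gives class branches $b$ and $c$. By Theorem~\ref{th:universal}, $b$ does not overflow, so we get $i$. In either case,
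\begin{equation}\label{eq:fixed}
\text{if $\cf(\gamma)=\omega$ and $i[\gamma]\subseteq\gamma$, then $i(\gamma)=\gamma$ and $\cf^Q(\gamma)=\omega$.}
\end{equation}
So every class club contains an ordinal that is singular in $Q$. If the coiteration does not stop, it follows from Proposition~\ref{prop:overflow} that $c$ does not overflow, and we get $j$.

\begin{claim}
If $\cf(\gamma)=\omega$ and $\gamma$ is closed under $i$ and $j$, then $j(\gamma)=\gamma$.
\end{claim}

\begin{proof}
It suffices to show that $\cf^K(\gamma)=\omega$. Suppose not. For $\alpha$ on the branch from $K$ to $Q$, let $\eta_\alpha=\sup j_{0\alpha}[\gamma]$. We show by induction that $\eta_\alpha$ has uncountable cofinality in $N_\alpha$.

At a successor step, we apply an extender with some critical point $\kappa$ to $N_\alpha$. If the cofinality of $\eta_\alpha$ in $N_\alpha$ is not $\kappa$, then the ultrapower map is continuous at $\eta_\alpha$ and we use elementarity. If it is $\kappa$, then the supremum of the image of $\eta_\alpha$ has cofinality $\kappa$ in the ultrapower.

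At a limit step $\beta$, write $\eta_\beta=j_{\alpha\beta}(\xi)$ for some earlier $\alpha$ on the branch. Then $\xi$ bounds $j_{0\alpha}[\gamma]$, so $\xi\geq\eta_\alpha$. Also $j_{\alpha\beta}(\eta_\alpha)\geq\eta_\beta$, so $\xi\leq\eta_\alpha$. Thus $\eta_\beta=j_{\alpha\beta}(\eta_\alpha)$, and we use elementarity again.

The limit step also applies to a direct limit of length $\Ord$. So $\gamma=\sup j[\gamma]$ has uncountable cofinality in $Q$, contrary to \eqref{eq:fixed}.
\end{proof}

By Proposition~\ref{prop:clubs}(3), there is $n$ such that all sufficiently large elements of $C_n$ are closed under $i$ and $j$. Let $\Gamma$ be the class of ordinals that are the supremum of the first $\omega$ elements of $C_n$ above some ordinal. Then $\Gamma$ is definable in the stable core, and it is definable in $V$ without parameters. By \eqref{eq:fixed} and the Claim, a final segment of $\Gamma$ is fixed pointwise by both $i$ and $j$. Let $\la\gamma_\xi\mid\xi\in\Ord\ra$ enumerate this final segment in increasing order.

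Let $\la x_\xi\mid\xi\in\Ord\ra$ enumerate $M$ in its order of construction. The ordinal $\xi$ is the order type of $\Gamma\cap[\gamma_0,\gamma_\xi)$. So there is a formula $\psi$ in the language of premice such that, for all $\xi$ and $\eta$,
\[
x_\xi\in x_\eta\iff M\models\psi(\gamma_0,\gamma_\xi,\gamma_\eta).
\]
By the elementarity of $i$ and of $j$,
\[
x_\xi\in x_\eta\iff Q\models\psi(\gamma_0,\gamma_\xi,\gamma_\eta)\iff K\models\psi(\gamma_0,\gamma_\xi,\gamma_\eta).
\]
The stable core defines both $K$ and the sequence of the $\gamma_\xi$, so it defines the relation $\{(\xi,\eta)\mid x_\xi\in x_\eta\}$. The universe of each level of $M$ is the Mostowski collapse of the restriction of this relation to an ordinal. Hence $V\subseteq L[S]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:self}]
By Theorem~\ref{th:Sch} and Proposition~\ref{prop:absolute}(2), $N$ defines its own extender sequence and satisfies that it is a mouse. We work in $N$.

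In case (1), Proposition~\ref{prop:narrow}(1) and Theorem~\ref{th:recover} give $V=L[S]$.

In case (2), let $\Omega$ be an inaccessible cardinal that is not a limit of inaccessibles, and let $M=N|\Omega$. The universe of $M$ is $V_\Omega$, and as above $M$ is a definable weasel and a mouse in the sense of $V_\Omega$. Also, $\Ord$ is not Woodin in $M$, because the inaccessibles of $M$ are bounded. In $V_\Omega$, coiterate $M$ with the core model of the stable core. Suppose that this does not stop. Then $\cT$ can be viewed as a tree of length $\Omega$ on the mouse $N|\Omega^+$, so it has a cofinal branch, and the common part is narrow by Proposition~\ref{prop:narrow}(2). So Theorem~\ref{th:recover} applies in $V_\Omega$ whether or not the coiteration stops, and it gives $V_\Omega=L_\Omega[S]$. There are arbitrarily large such $\Omega$, so $V=L[S]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:woodin}]
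Let $\kappa$ be the critical point of the top extender of $\mm$. Then $\mm|\kappa$ is a timid mouse satisfying $\ZFC+{}$``$\Ord$ is Woodin'', so it has a proper class of inaccessibles. By Theorem~\ref{th:self}(2), it satisfies $V=L[S]$. Iterate the top extender of $\mm$ through the ordinals. The images of $\mm|\kappa$ form an elementary chain, and its union is the required inner model.
\end{proof}

\section{Open Questions}

The last step in the proof of Theorem~\ref{th:recover} uses that the mouse $M$ can define $\Gamma$. We do not know how to replace this step when $V$ is far from its core model.

\begin{question}
Suppose that $\mm$ does not exist and there is a proper class of inaccessibles. Do $V$ and $L[S]$ have the same core model?
\end{question}

The inaccessible in Theorem~\ref{th:mice}(2) serves only to supply a branch from outside the model in which the comparison takes place.

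\begin{question}
Does $\ZFC$ prove that every timid $\omega$-mouse is in the stable core?
\end{question}

Finally, our examples of stable cores with strong cardinals arise in universes without $\mm$.

\begin{question}
If $\mm$ exists, must $L[S]$ have a strong cardinal, or at least a measurable one?
\end{question}

\end{document}
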